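\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\title[Isomorphisms of simple $W$--algebras]{Some isomorphisms of simple $W$--algebras obtained from conformal embeddings}
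\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the simple $W$--algebra of $\fsl_n$ at level $-n+n/u$ attached to a partition with parts at most $u$. We prove that it is unchanged when rows of length $u$ are added to the partition, and when the partition is replaced by its complement in a rectangle of width $u$. This settles conjectures of Xie--Yan, Arakawa--van Ekeren--Moreau and Beem--Martone--Sacchi--Singh--Stedman. The level need not be admissible, and we obtain the analogous results for orthogonal and symplectic Lie algebras. The proof combines the Adamovi\'c--Per\v{s}e method for conformal embeddings with a formal slice theorem for $W$--algebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $W^k(\g,f)$ be the universal $W$--algebra attached to a simple Lie algebra $\g$ and a nilpotent element $f$, and let $W_k(\g,f)$ be its simple quotient. The level $k$ is called collapsing if $W_k(\g,f)$ equals its affine vertex subalgebra. Collapsing levels appear in representation theory (cf. \cite{AKMPP}, \cite{AMP}, \cite{A7}, \cite{AEM}) and in four-dimensional superconformal field theory (cf. \cite{XY1}, \cite{BK}). They are the simplest isomorphisms between simple $W$--algebras of different Lie algebras. Dualities of Argyres--Douglas theories predict many more, but proofs have mostly been available when one side is an affine vertex algebra or both sides are principal $W$--algebras.

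Here we establish two families of such isomorphisms, for all classical Lie algebras. Fix an integer $u\ge2$. Let $\g$ be $\fsl_n$, $\fso_n$ or $\fsp_n$, where $n\geq 1$ is the size of the matrices and $\g\ne\fso_2$. Let $f\in\g$ be nilpotent of Jordan type $\lambda$, with all parts at most $u$. We put
$$\B_u(\g,\lambda)=W_k(\g,f),$$
where $k$ is given in the following table. For $\fso_n$ the level always refers to the form $\frac12\tr(ab)$, and $h^\vee=n-2$. If $\g=0$, then $\B_u(\g,\lambda)=\C$.
\begin{center}
Table A.
\end{center}
$$
\begin{array}{|c|c|c|c|}
\hline
\g & u & k+h^\vee & \mbox{dual series}\\ \hline
\fsl_n & \mbox{arbitrary} & n/u & \fsl\\ \hline
\fso_n & \mbox{odd} & (n-2)/u & \fsp\\ \hline
\fsp_n & \mbox{odd} & (n+2)/(2u) & \fso\\ \hline
\fso_n & \mbox{even} & n/u & \fso\\ \hline
\fsp_n & \mbox{even} & n/(2u) & \fsp\\ \hline
\end{array}
$$

\begin{thm}\label{main}
Let $(\g,\lambda)$ and $(\g',\lambda')$ be two pairs as above. The vertex operator algebras $\B_u(\g,\lambda)$ and $\B_u(\g',\lambda')$ are isomorphic in each of the following cases.
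\begin{enumerate}
\item $\g$ and $\g'$ belong to the same series and $\lambda'=[u^m,\lambda]$.
\item $\g$ and $\g'$ belong to dual series, $\lambda=[\lambda_1,\dots,\lambda_r]$ and $\lambda'=[u-\lambda_r,\dots,u-\lambda_1]$. Zero parts are allowed here.
\end{enumerate}
\end{thm}

For $\g=\fsl_n$ and $\gcd(n,u)=1$ the level is boundary admissible. In this case part (1) was conjectured in \cite{XY1} and \cite[Conjecture 8.11]{AEM}, and part (2) was conjectured in \cite{BMSSS}, after a special case in \cite{XY1}. We also show that (1) and (2) determine completely which of these boundary admissible algebras are isomorphic, apart from those equal to $\C$ (Proposition \ref{converse}).

Several special cases were known. For $\lambda=[1^n]$ the theorem concerns collapsing levels, which are studied in \cite{AEM}, \cite{AMP}, \cite{A7}. Coincidences between principal $W$--algebras are treated in \cite{Lin}, \cite{KL}. For $(\fsl_n,[n])$ with $\gcd(n,u)=1$, it is proved in \cite{ABEY} that the two algebras in (1) have the same characters and modular data. That paper leaves the isomorphism open, and proves it for one family of type $D$. Further character identities are given in \cite{XY2}, \cite{J}.

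Our starting point is the method of Adamovi\'c and Per\v{s}e \cite{AP}. They show that a difference of two Virasoro vectors lies in the maximal ideal, and then exclude further generators by comparing conformal weights with Casimir eigenvalues. This was adapted to affine subalgebras of $W$--algebras in \cite{AKMPP}, \cite{AMP}, \cite{A7}. In our situation the smaller algebra is not affine, and no map between the two sides is given. We construct such a map by expanding an affine subalgebra of a third $W$--algebra around a point of the associated variety. The method of \cite{AP} then shows that in case (1) the map is surjective, and case (2) is deduced from case (1). The construction also gives the following result, which includes the exceptional types.

\begin{thm}\label{propagate}
Assume that $W_k(\g,f)$ is generated by the currents of a semisimple Lie algebra $\fb$, of level $k^\natural$, and that $k$ and $k^\natural$ are non-critical. Let $y\in\fb$ be a nilpotent point of the associated variety of $W_k(\g,f)=L_{k^\natural}(\fb)$, and let $x$ be the same point, viewed in the Slodowy slice of $f$. Then $x$ is nilpotent and
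$$W_k(\g,x)\cong W_{k^\natural}(\fb,y)$$
as vertex algebras.
\end{thm}

The slice theorem of Section \ref{s-slice} is modelled on Losev's decomposition theorem for finite $W$--algebras \cite{Lo} and on the description of Higgsing in \cite{BMR}. That case (2) should follow from the case $\lambda=[1^n]$ was suggested in \cite{BMSSS}. Different nilpotent elements can also be related by reduction by stages and inverse reduction (cf. \cite{GJ}, \cite{BN}), which we do not use.

\section{A general criterion for collapsing}\label{s-crit}

In this section we put the arguments of \cite{AP} in the form that we need (cf. also \cite{AMP}), and we recall the structure of $W$--algebras.

A vertex algebra is \emph{conical} if $V=\bigoplus_{\Delta\in\frac12\Z_{\ge0}}V_\Delta$, with $\dim V_\Delta<\infty$ and $V_0=\C\one$. Let $V_+=\bigoplus_{\Delta>0}V_\Delta$, and let $C_1(V)$ be the span of all $\partial a$ and $a_{(-1)}b$ with $a,b\in V_+$. Homogeneous vectors which span $V_+/C_1(V)$ generate $V$ strongly. Our vertex operator algebras are conical and satisfy $L(1)V_1=0$.

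\begin{lem}\label{null}
Let $V$ be a simple vertex operator algebra and $T\in V_\Delta$, $\Delta\in\Z_{>0}$. If $a_{(i+\Delta-1)}T=0$ for all $a\in V_i$, $i=1,\dots,\Delta$, then $T=0$.
\end{lem}
\begin{proof}
By \cite{Li}, the $\Z$--graded part of $V$ has an invariant bilinear form with $(\one,\one)=1$. For $a\in V_\Delta$, the number $(a,T)$ is a linear combination of the numbers $(\one,(L(1)^ja)_{(2\Delta-1-j)}T)$, which vanish. So $T$ is in the radical of the form. The ideal of $V$ generated by $T$ is spanned by the vectors $a_{(n)}T$. Its $\Z$--graded part therefore lies in the radical, and the ideal is proper.
\end{proof}

\begin{prop}\label{crit}
Let $V$ be a vertex operator algebra, and let $\cU$ be the subalgebra generated by a semisimple Lie algebra $\fb$ of currents of non-critical level. Assume that $V$ is strongly generated by $\fb$ and by homogeneous $\fb$--invariant vectors. If the Virasoro vector of $V$ equals the Sugawara vector $\omega_\fb$, then $V=\cU$.
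\end{prop}
\begin{proof}
Suppose that $\Delta$ is minimal with $V_\Delta\ne\cU_\Delta$. Then $\Delta>0$, and there is an invariant generator $w\in V_\Delta\setminus\cU$. For suitable bases $b_i$, $b^i$ of $\fb$, the Sugawara formula gives
$$\Delta w=\sum_i b_i(0)b^i(0)w+2\sum_i\sum_{n>0}b_i(-n)b^i(n)w.$$
The Casimir term is zero, and the other terms lie in $\cU$ by the choice of $\Delta$. This is a contradiction.
\end{proof}

\begin{rem}\label{graded}
A graded isomorphism of simple vertex operator algebras preserves the Virasoro vector $\omega$. Indeed, the difference $v$ of the two Virasoro vectors satisfies $0=v_{(1)}\omega=2v-\partial L(1)v$. So $v=\partial j$ with $j\in V_1$. Since $0=v_{(2)}V_1=-2j_{(1)}V_1$, Lemma \ref{null} gives $j=0$.
\end{rem}

Let $\g$ be semisimple, with a non-degenerate invariant form $(\cdot|\cdot)$ and Killing form $\kappa_\g$. A level is an invariant form $\kappa$. We assume that it is non-critical, that is, $\kappa+\frac12\kappa_\g$ is non-degenerate. For a nilpotent $f$ choose an $\fsl_2$--triple $(e,2h_f,f)$, with centralizer $\g^\natural$. Let $\g_j$ be the eigenspaces of $\ad h_f$, and put $\fn=\g_{>0}$ and $S_f=f+\g^e$.

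If $U$ is a space with a skew-symmetric form, $\cS(U)$ denotes the vertex algebra freely generated by $U$ with $[a_\lambda b]=\langle a,b\rangle$. We give $\g_{1/2}$ the form $-(f|[v,w])$ and write $\Phi_v$ for the generators of $\cS(\g_{1/2})$, with $\Phi_v=0$ for $v\in\g_{\ge1}$. Let $v_\alpha$ be a homogeneous basis of $\fn$, and let $F$ be the algebra of charged fermions $\varphi_\alpha,\varphi^\alpha$. Put $\mathcal C=V^\kappa(\g)\otimes\cS(\g_{1/2})\otimes F$ and
$$d=\sum_\alpha\big(v_\alpha+\Phi_{v_\alpha}-(f|v_\alpha)\big)\varphi^\alpha-\tfrac12\sum c_{\alpha\beta}^\gamma:\!\varphi_\gamma\varphi^\alpha\varphi^\beta\!:.$$
Then $[d_\lambda d]=0$ and $W^\kappa(\g,f)=H^0(\mathcal C,d_{(0)})$. For $v,v_\alpha\in\g_j$, the fields $v,\Phi_v,\varphi_\alpha$ have conformal weight $1-j$, and $\varphi^\alpha$ has conformal weight $j$. We use the following results of \cite{KRW}, \cite{KW1}, \cite{KW3}.

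\begin{itemize}
\item[(W1)] $W^\kappa(\g,f)$ is realized as a subalgebra of $\ker d_{(0)}$. It is freely generated by fields $W^a$ of conformal weight $1+j$, which depend linearly and $\g^\natural$--equivariantly on $a\in\g^f_{-j}$. Up to terms containing fermions, $W^a-a$ is a differential polynomial in the $\Phi_v$ and the elements of $\g_{-i}$, $0\le i<j$.
\item[(W2)] The fields $W^a$, $a\in\g^\natural$, are currents whose zero modes give the natural action of $\g^\natural$. Their level is
\begin{equation}\label{natural}
\kappa^\natural(a,b)=(\kappa+\tfrac12\kappa_\g)(a,b)-\tfrac12\tr_{\g^f}(\ad a\,\ad b).
\end{equation}
\item[(W3)] $W^\kappa(\g,f)$ is a vertex operator algebra. If $\g$ is simple and $\kappa=k(\cdot|\cdot)$, $\kappa_\g=2h^\vee(\cdot|\cdot)$, then $\omega$ is a non-zero multiple of $W^f$ modulo $C_1$, and the central charge is
\begin{equation}\label{cc}
\dim\g_0-\tfrac12\dim\g_{1/2}+12\sum_{j>0}j\dim\g_j-\frac{h^\vee\dim\g}{k+h^\vee}-12(k+h^\vee)(h_f|h_f).
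\end{equation}
\end{itemize}

A point $x$ of the associated variety $X_V$ is an algebra homomorphism $V/C_2(V)\to\C$, written $a\mapsto a(x)$. We denote by $o$ the point which kills $V_+$. An element $x\in S_f$ defines a point for $\mathcal C$, and hence for $W^\kappa(\g,f)$, by $v\mapsto(x|v)$ and $\Phi,\varphi\mapsto0$. By (W1), the functions $W^a(x)$ give a system of coordinates on $S_f$. This identifies $S_f$ with the associated variety of $W^\kappa(\g,f)$. For $a\in\g^\natural$ we have $W^a(x)=(x|a)$.

\section{On the structure of $W^\kappa(\g,f)$ near a point}\label{s-slice}

In this section we show that, near a suitable point $x\in S_f$, the algebra $W^\kappa(\g,f)$ is the tensor product of $W^\kappa(\g,x)$ and a $\beta\gamma$--system.

We consider vertex algebras over $\C[\e]$ with two gradings, called \emph{degree} and \emph{weight}. For both of them $|a_{(n)}b|=|a|+|b|-n-1$. The parameter $\e$ has degree $-\frac12$ and weight $0$.

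\begin{de}
A formal algebra $A$ is a sequence of bigraded vertex algebras $A^{[l]}$, $l\ge1$, flat over $\C[\e]/(\e^l)$, with $A^{[l]}=A^{[l+1]}/\e^lA^{[l+1]}$. We require $A^{[1]}$ to be a non-zero quotient of $\cS(U(A))$, where $U(A)$ is its component of degree $\frac12$ and $\dim U(A)<\infty$.
\end{de}

Elements and homomorphisms of formal algebras are compatible families, and homomorphisms preserve both gradings. By nilpotency of $\e$ and flatness, a homomorphism is surjective (resp. bijective) for all $l$ if it is so for $l=1$.

Let $V$ be conical and finitely strongly generated, and let $x\in X_V$. Let $D$ be a diagonalizable derivation which preserves each $V_\Delta$. If $a\in V_\Delta$ and $Da=ja$, we give $\e^ia$ the degree $\Delta-i/2$ and the weight $\Delta-j$. We assume that $x$ kills all vectors of non-zero weight. Let $V_x\subset V[\e^{\pm1}]$ be the $\C[\e]$--subalgebra generated by the vectors
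$$\tilde a=\e^{2\Delta-1}a-\e^{-1}a(x)\one\qquad(a\in V_\Delta).$$
They have degree $\frac12$, and
\begin{gather}
\tilde a_{(n)}\tilde b=\e^{2n}\big((a_{(n)}b)(x)\one+\e\,\widetilde{a_{(n)}b}\big)\qquad(n\ge0),\label{t1}\\
\widetilde{\partial a}=\e^2\partial\tilde a,\qquad
\widetilde{a_{(-1)}b}=a(x)\tilde b+b(x)\tilde a+\e\,\tilde a_{(-1)}\tilde b.\label{t2}
\end{gather}
The construction is functorial and preserves surjections. Since $V_x[\e^{-1}]=V[\e^{\pm1}]$, we have $V_x/(\e-1)V_x=V$.

\begin{lem}\label{local}
The sequence $\widehat V_x=(V_x/\e^lV_x)_l$ is a formal algebra. The space $U(\widehat V_x)$ is spanned by the $\tilde a$, where $a$ runs over any set of homogeneous strong generators. Moreover, $U(\widehat V_o)=V_+/C_1(V)$.
\end{lem}
\begin{proof}
Flatness holds because $\e$ is not a zero divisor. By (\ref{t1}), $V_x$ is spanned over $\C[\e]$ by the monomials $\tilde a^1_{(-n_1)}\cdots\tilde a^r_{(-n_r)}\one$ with $n_i\geq1$, and the brackets of the $\tilde a$ are scalars modulo $\e$. By (\ref{t2}), strong generators suffice.

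An element of $\e V_x$ of degree $\delta$ is a $\C[\e]$--linear combination of monomials of degree greater than $\delta$. Put $\e=1$. For $\delta=0$ we obtain a vector which vanishes at $x$, so $\one\notin\e V_x$. For $\delta=\frac12$ and $x=o$ we obtain a vector in $C_1(V)$. Together with (\ref{t2}) this gives the last assertion.
\end{proof}

\begin{prop}\label{darboux}
Let $A$ be a formal algebra, and let $E\subset U(A)$ be a graded subspace on which the form is non-degenerate.
\begin{enumerate}
\item The map $\cS(E)\to A^{[1]}$ lifts to $A$. For every lift we have $A=\cS(E)\otimes C$, where the commutant $C$ is a formal algebra with $U(C)=E^\perp$.
\item If $E$ is a complement to the radical of $U(A)$, then up to isomorphism $C$ depends neither on $E$ nor on the lift. We call it the \emph{core} of $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\beta_i,\beta^i$ be homogeneous bases of $E$ with $\langle\beta_i,\beta^j\rangle=\delta_{ij}$. By the representation theory of Heisenberg algebras, an $\cS(E)$--module $M$ with degrees bounded below equals $\cS(E)\otimes M^0$, where $M^0$ is the common kernel of the non-negative modes. The degrees in $A^{[l]}$ are bounded below. So the second assertion of (1) holds.

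We construct lifts by induction on $l$, using the homotopy of the variational complex (cf. \cite{BDK}). The space $M=\e^lA^{[l+1]}$ is a module over $A^{[1]}$. It is thus the space of polynomials in the operators $\xi_i^{(n)}=n!\,\beta^i_{(-n-1)}$, $n\geq 0$, with coefficients in $M^0$. The operator $\partial$ preserves the polynomial degree. Put $D_i(\lambda)m=[\beta_i{}_\lambda m]$, and for $m(\lambda)=\sum\lambda^nm_n$ put $\xi_i*m(\lambda)=\sum\xi_i^{(n)}m_n$. Then
\begin{equation}\label{homotopy}
\begin{gathered}
\textstyle\sum_i\xi_i*D_i(\lambda)m=p\,m\quad\mbox{if $m$ has polynomial degree $p$},\\
D_j(\mu)(\xi_i*m(\lambda))=\xi_i*D_j(\mu)m(\lambda)+\delta_{ij}m(\mu),\\
\partial(\xi_i*m(\lambda))=\xi_i*(\lambda+\partial)m(\lambda).
\end{gathered}
\end{equation}

Given a lift to $A^{[l]}$, choose homogeneous preimages $\beta_i\in A^{[l+1]}$. Then $[\beta_i{}_\lambda\beta_j]=\langle\beta_i,\beta_j\rangle+r_{ij}(\lambda)$ with $r_{ij}\in M[\lambda]$. Skew-symmetry and the Jacobi identity give $r_{ij}(\lambda)=-r_{ji}(-\lambda-\partial)$ and
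$$D_i(\lambda)r_{jk}(\mu)-D_j(\mu)r_{ik}(\lambda)+D_k(-\lambda-\mu-\partial)r_{ij}(\lambda)=0.$$
These equations can be treated separately in each polynomial degree $p$. Apply $\sum_i\xi_i*$ and put $s_k=\frac1{p+2}\sum_i\xi_i*r_{ik}(\lambda)$. By (\ref{homotopy}) we get
$$r_{jk}(\mu)=D_j(\mu)s_k-D_k(-\mu-\partial)s_j.$$
So the vectors $\beta_j-s_j$ define a lift to $A^{[l+1]}$. This proves (1).

Suppose that two lifts agree in $A^{[l]}$, and write them in $A^{[l+1]}$ as $\beta_i$ and $\beta_i+s_i$. Then $D_i(\lambda)s_j=D_j(-\lambda-\partial)s_i$. In polynomial degree $p$ put $a=\frac1{p+1}\sum_i\xi_i^{(0)}s_i$. Applying $\sum_i\xi_i*$ gives $s_j=D_j(-\partial)a=-a_{(0)}\beta_j$. Lift $a$ to an element of $\e^lA$ of degree and weight $1$. After applying the automorphism $\exp(-a_{(0)})$ to the first lift, the two lifts agree in $A^{[l+1]}$. The product of these automorphisms over all $l$ converges. So any two lifts are conjugate.

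Finally, any other graded complement to the radical is the graph of a graded map $\tau$ from $E$ to the radical. Let $a\in A$ be a homogeneous lift of $-\sum_i\beta^i_{(-1)}\tau(\beta_i)$. On $A^{[1]}$ the derivation $a_{(0)}$ sends $\beta_j$ to $\tau(\beta_j)$ and kills the radical. It is therefore locally nilpotent on $A^{[1]}$, and so on every $A^{[l]}$. The automorphism $\exp(a_{(0)})$ takes $E$ to the graph of $\tau$, and (2) follows.
\end{proof}

Now let $\W=W^\kappa(\g,f)$ and $x\in S_f$. Assume that $h\in\g$ is semisimple, with
$$[h,x]=-x,\qquad h-h_f\in\g^\natural.$$
Then $x$ is nilpotent. By the graded Jacobson--Morozov theorem we can choose an $\fsl_2$--triple for $x$ which is centralized by $h-h_x$. We define weights on $V^\kappa(\g)$, $\W$ and $W^\kappa(\g,x)$ by taking for $D$ the action of $h$, $h-h_f$ and $h-h_x$, respectively.

\begin{thm}\label{slice}
The form on $U(\widehat\W_x)$ has rank $\dim\g^f-\dim\g^x$, and the core of $\widehat\W_x$ is isomorphic to $\widehat{W^\kappa(\g,x)}_o$.
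\end{thm}
\begin{proof}
Put $V=V^\kappa(\g)$ and $A=\widehat V_x\otimes\cS(\g_{1/2})$. We take the $v_\alpha$ to be eigenvectors of $h$. The fields $\Phi_v,\varphi_\alpha,\varphi^\alpha$ get degree $\frac12$, and their weights are defined like their conformal weights, with $h$ in place of $h_f$. By the PBW theorem, $A^{[1]}=\cS(U)$ with $U=\g\oplus\g_{1/2}$, where $\g$ carries the form $(x|[v,w])$. The radical of $U$ is $\g^x$.

Let $P\subset U$ be the span of the vectors $n_\alpha=\tilde v_\alpha+\Phi_{v_\alpha}$. It is isotropic, because $x-f\in\g_{\ge0}$. Since $\ad f$ is injective on $\fn$, so is $\ad x$. Hence $P$ meets the radical trivially. Choose a graded isotropic subspace $P'$ dual to $P$, and put $K=P\oplus P'$. Proposition \ref{darboux} gives $A=\cS(K)\otimes C$ with $C^{[1]}=\cS(K^\perp)$. We claim that $\widehat\W_x\cong C$.

Define an automorphism $\sigma$ of $\mathcal C[\e^{\pm1}]$ which fixes the $\Phi_v$ by
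$$v\mapsto\e^{2j}v,\qquad\varphi_\alpha\mapsto\e^{2j-1}\varphi_\alpha,\qquad\varphi^\alpha\mapsto\e^{1-2j}\varphi^\alpha\qquad(v,v_\alpha\in\g_j).$$
Then
$$\sigma(d)=\sum_\alpha(\tilde v_\alpha+\Phi_{v_\alpha})\varphi^\alpha-\tfrac\e2\sum c_{\alpha\beta}^\gamma:\!\varphi_\gamma\varphi^\alpha\varphi^\beta\!:$$
defines an element of $A\otimes F$ of degree and weight $1$. Modulo $\e$ it equals $d^0=\sum n_\alpha\varphi^\alpha\in\cS(K)\otimes F$. The operator $Q=d^0_{(0)}$ acts only on the factor $\cS(K)\otimes F$, where it is a Koszul differential: it sends $\varphi_\alpha$ to $n_\alpha$, and $P'$ isomorphically onto the span of the $\varphi^\alpha$. So the cohomology of $Q$ on $A^{[l]}\otimes F$ is $C^{[l]}$. The Koszul homotopy $H$ commutes with $\partial$ and $\e$, preserves the gradings, and satisfies $QH+HQ=1$ in non-zero ghost number.

We next conjugate $\sigma(d)_{(0)}$ to $Q$. This is a form of the abelianization of constraints (cf. \cite{HT}). Suppose that, after some automorphism, the class of $\sigma(d)$ in the Lie superalgebra $(A^{[l+1]}\otimes F)/\partial(A^{[l+1]}\otimes F)$ is $d^0+b$, with $b$ divisible by $\e^l$. From $[d_\lambda d]=0$ we get $Qb=0$, so $b=QHb$. Lift $Hb$ to $a\in\e^l(A\otimes F)$, of ghost number $0$ and of degree and weight $1$. Then $\exp(a_{(0)})$ takes $d^0+b$ to $d^0$. The product of these automorphisms converges. It is the identity modulo $\e$, and it conjugates $\sigma(d)_{(0)}$ to $Q$.

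For $w\in\W_\Delta$, the vector $\e^{2\Delta}\sigma(w)$ is obtained from $w$ by the substitutions
$$v\mapsto(x|v)+\e\tilde v,\qquad\Phi\mapsto\e\Phi,\qquad\varphi\mapsto\e\varphi,\qquad\partial\mapsto\e^2\partial.$$
So $\sigma(\tilde w)$ is a cocycle in $V_x\otimes\cS(\g_{1/2})\otimes F$, and modulo $\e$ it is the differential of $w$ at $x$, an element of $P^\perp$. Passing to cohomology gives a homomorphism $\widehat\W_x\to C$. The $W^a$ are coordinates on $S_f$, while the elements of $P$ vanish on its tangent space $\g^e$. Thus the differentials of the $W^a$ give an injection $\g^f\to P^\perp/P\cong K^\perp$. It is bijective, since
$$\dim K^\perp=\dim\g+\dim\g_{1/2}-2\dim\fn=\dim\g^f.$$
By Lemma \ref{local}, $\W_x/\e\W_x\to\cS(K^\perp)$ is then an isomorphism. This proves the claim.

We have obtained $\widehat V_x\otimes\cS(\g_{1/2})\cong\cS(K)\otimes\widehat\W_x$. Hence the radical of $U(\widehat\W_x)$ has dimension $\dim\g^x$, and $\widehat\W_x$ and $\widehat V_x$ have isomorphic cores. Apply this also with $x$ in place of $f$. The rank is then zero and the point is $o$. So the core of $\widehat V_x$ is $\widehat{W^\kappa(\g,x)}_o$.
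\end{proof}

\section{Some homomorphisms between $W$--algebras}\label{s-hom}

We now apply Theorem \ref{slice} to a $W$--algebra and to its affine subalgebra at the same time. Let $\W=W^\kappa(\g,f)$, let $\fb\subset\g^\natural$ be a semisimple subalgebra on which $\kappa^\natural$ is non-critical, and let $\cZ$ be the commutant of $V^{\kappa^\natural}(\fb)$ in $\W$. Let $y\in\fb$ be nilpotent, put $h=h_f+h_y$, and let $x\in S_f$. Consider the following conditions:
\begin{itemize}
\item[(a)] $[h,x]=-x$, and $(x|b)=(y|b)_\fb$ for all $b\in\fb$, where $(\cdot|\cdot)_\fb$ is a non-degenerate invariant form on $\fb$;
\item[(b)] $\dim\g^f-\dim\g^x=\dim\fb-\dim\fb^y$;
\item[(c)] the current $z=h-h_x$ is zero in $\cL=W_\kappa(\g,x)$.
\end{itemize}

\begin{thm}\label{transfer}
Assume that (a), (b) and (c) hold.
\begin{enumerate}
\item There are homomorphisms $\phi:W^{\kappa^\natural}(\fb,y)\to\cL$ and $\zeta:\cZ\to\cL$ which preserve conformal weights and have commuting images.
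\item Let $I$ be the ideal of $\W$ generated by $\ker\zeta$. Suppose that $\W/I$ is strongly generated by $\fb$ and by the images of homogeneous $\fb$--invariant vectors $w_i\in\W_+$. Then $\cL$ is strongly generated by the image of $\phi$ and by vectors $w_i'$ of the same conformal weights as the $w_i$. If $w_i\in\cZ$, one can take $w_i'=\zeta(w_i)$.
\end{enumerate}
\end{thm}
\begin{proof}
By (a), there is a homomorphism $\widehat{V^{\kappa^\natural}(\fb)}_y\to\widehat\W_x$. Let $E$ be a graded complement to $\fb^y$ in $\fb$, and lift $\cS(E)$ to the source. By (b) and Theorem \ref{slice}, the image of $E$ is a complement to the radical of $U(\widehat\W_x)$. Apply Theorem \ref{slice} to $(\fb,0,y)$ and to $(\g,f,x)$. Our homomorphism takes the form
\begin{equation}\label{cores}
1\otimes\widehat\phi:\ \cS(E)\otimes\widehat{W^{\kappa^\natural}(\fb,y)}_o\longrightarrow\cS(E)\otimes\widehat{W^\kappa(\g,x)}_o\cong\widehat\W_x.
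\end{equation}
For $a\in\cZ_\Delta$, the vector $\tilde a$ has weight $\Delta$. It commutes with $\cS(E)$, so it lies in the second factor.

By (c), the weight induced on $\cL$ is the conformal weight. The component of $\cL_o\subset\cL[\e]$ of degree $\delta$ and weight $\Delta$ is contained in $\e^{2(\Delta-\delta)}\cL_\Delta$. For large $l$ it therefore maps isomorphically onto the corresponding component of $\cL_o/\e^l\cL_o$. So a compatible family of bigraded homomorphisms into the algebras $\cL_o/\e^l\cL_o$ comes from a homomorphism into $\cL_o$. We apply this to $W^{\kappa^\natural}(\fb,y)_o$ and to the algebra generated by the $\tilde a$, $a\in\cZ$. Putting $\e=1$ we get (1).

Let $\pi$ be the resulting map from $\W_x$ to $\varprojlim\cS(E)\otimes\cL_o/\e^l\cL_o$. Its target has no $\e$--torsion. The set of $a\in\W$ with $\pi(\e^ia)=0$ for large $i$ is an ideal. It contains $\ker\zeta$, and hence $I$. For $a\in I_\Delta$ we thus have
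$$a(x)\one+\e\pi(\tilde a)=\pi(\e^{2\Delta}a)=0.$$
Reducing modulo $\e$ gives $a(x)=0$, and then $\pi(\tilde a)=0$.

In degree $\frac12$, $\pi$ induces a surjection $U(\widehat\W_x)\to E\oplus\cL_+/C_1(\cL)$. By (\ref{t2}) and the previous paragraph, its image is spanned by the images of the $\tilde b$, $b\in\fb$, and of the $\tilde w_i$. By (\ref{cores}), the components of the former in $\cL_+/C_1(\cL)$ come from the image of $\phi$. Since $w_i$ is $\fb$--invariant, the weight of $\tilde w_i$ is the conformal weight of $w_i$. We take for $w_i'$ a homogeneous representative of its component, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{propagate}]
Put $M=W_k(\g,f)$, with weights defined by $h_y$. Our point kills the currents of non-zero weight, hence all vectors in $M$ of non-zero weight. The coordinates $W^a$ on $S_f$ are homogeneous for the weight, so $[h,x]=-x$. Thus $x$ is nilpotent and (a) holds.

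Both $\widehat{V^{k^\natural}(\fb)}_y$ and $\widehat\W_x$ map onto $\widehat M_x$. So the three forms have the same rank, and (b) holds. Formula (\ref{cores}) used only (a) and (b). It shows that the core $C$ of $\widehat M_x$ is a quotient of both $\widehat{W^{k^\natural}(\fb,y)}_o$ and $\widehat{W^k(\g,x)}_o$. In the first of these the weight is the conformal weight, so each bigraded component of $C^{[l]}$ is independent of $l$ for large $l$. The sum $C^\infty$ of these stable components is a common quotient of $W^{k^\natural}(\fb,y)_o$ and $W^k(\g,x)_o$. It is non-zero and graded, and by flatness it has no $\e$--torsion. Hence $C^\infty/(\e-1)C^\infty$ is a non-zero common quotient of $W^{k^\natural}(\fb,y)$ and $W^k(\g,x)$. Each of these has a unique simple quotient, and the theorem follows.
\end{proof}

\section{Removing rows of length $u$}\label{s-rows}

In this section we combine Sections \ref{s-crit} and \ref{s-hom} to prove Theorem \ref{main} (1). The numerical facts which we use are collected after the proof.

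Put $\eta=0,1,-1$ for $\g=\fsl_n,\fso_n,\fsp_n$, respectively. Let $(a|b)=\tr(ab)$ if $\eta=0$, and $(a|b)=\frac12\tr(ab)$ otherwise. Then $\frac12\kappa_\g=(n-2\eta)(\cdot|\cdot)$. Write $\bar q\in\{0,1\}$ for the parity of an integer $q$. The level in Table A is given by
\begin{equation}\label{psi}
\kappa+\tfrac12\kappa_\g=\psi\,(\cdot|\cdot),\qquad\psi=\frac{n-2\eta\bar u}{u}.
\end{equation}
It is non-critical, because $\g\ne\fso_2$.

Under the $\fsl_2$--triple of an element $f$ of type $\lambda$ we have $\C^n=\bigoplus_qM_q\otimes\C^q$. If $\eta\ne0$, then $M_q$ carries a form of sign $(-1)^{q-1}\eta$. We denote by $\g(M_q)\subset\g^\natural$ the corresponding Lie algebra $\fsl(M_q)$, $\fso(M_q)$ or $\fsp(M_q)$. Recall from \cite{CM} that
\begin{equation}\label{dim}
\dim\g^f=\begin{cases}\sum_{i,j}\min(\lambda_i,\lambda_j)-1&(\eta=0),\\[2pt]
\frac12\big(\sum_{i,j}\min(\lambda_i,\lambda_j)-\eta\sum_i\bar\lambda_i\big)&(\eta\ne0).\end{cases}
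\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (1)]
It is enough to treat all large $m$, since $\lambda$ and $[u^m,\lambda]$ can then both be compared with one larger partition. Let $\g'$ act on $(M\otimes\C^u)\oplus\C^n$, where $\dim M=m$, and let $\kappa'$ be its level (\ref{psi}). We assume that $m\ge5$ and that the simple Lie algebra $\fa=\g(M)$ has dimension greater than $n^2$.

Let $f\in\g'$ be of type $[u^m,1^n]$, and put $\W=W^{\kappa'}(\g',f)$ and $\fb=\g$. Let $y\in\fb$ be of type $\lambda$, and put $x=f+y$. By Lemma \ref{levels}, the level of $\fb$ in $\W$ is $\kappa$. Conditions (a) and (c) hold with $z=0$, and (b) follows from (\ref{dim}). Theorem \ref{transfer} gives
$$\phi:W^\kappa(\g,y)\to\cL=\B_u(\g',[u^m,\lambda]),\qquad\zeta:\cZ\to\cL.$$
Let $\cU$ be the image of $\phi$. By Remark \ref{graded}, it remains to show that $\cU=\cL$.

Apply Lemmas \ref{levels} and \ref{null} to $x$. They show that the currents $\g(M_u)$ attached to $x$ vanish in $\cL$, so $\dim\cL_1\le n^2$. Since $\fa\subset\cZ_1$ is simple of larger dimension, $\zeta(\fa)=0$. Hence $I$ contains every non-trivial irreducible $\fa$--submodule of $\W$.

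The $\fa$--invariants in $(\g')^f$ are spanned by $\fb$, by the positive powers of the matrix $f$ which lie in $\g'$, and, if $\eta=0$, by the element $j$ of Lemma \ref{numerics}. Put $T=\omega-\omega_\fb\in\cZ$. By (W1) and (W3), $\W/I$ is strongly generated by $\fb$, $j$, $T$ and $\fb$--invariant vectors of conformal weight at least $3$. (We put $j=0$ if $\eta\neq0$.) By Theorem \ref{transfer} (2), $\cL$ is strongly generated by $\cU$, $\zeta(j)$, $\zeta(T)$ and vectors of conformal weight at least $3$.

In particular $\cL_1=\cU_1+\C\zeta(j)$. The vector $\zeta(j)$ commutes with $\cU$, and $j_{(1)}j=0$ by Lemma \ref{numerics}. So $\zeta(j)=0$ by Lemma \ref{null}. Now $\cL_1=\cU_1$ and $\cL_2=\cU_2+\C\zeta(T)$. The vector $\zeta(T)$ commutes with $\cU$, and $T_{(3)}T=0$ by Lemma \ref{numerics}. So $\zeta(T)=0$ as well.

Thus $\omega=\omega_\fb$ in $\W/I$. By Proposition \ref{crit}, $\W/I$ is generated by $\fb$. A second application of Theorem \ref{transfer} (2), with no vectors $w_i$, gives $\cU=\cL$.
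\end{proof}

\begin{lem}\label{levels}
Let $f\in\g$ be of type $\lambda$, let $a\in\g(M_q)$, and let $b\in\g^\natural$ act on $M_q$ by $b_q$. Then $\kappa^\natural(a,b)=k_q(a|b_q)$, where the form is that of $M_q$ and
$$k_q=q\psi-\sum_i\min(q,\lambda_i)+2\eta\bar q.$$
In particular, $k_u=0$ if all parts of $\lambda$ are at most $u$.
\end{lem}
\begin{proof}
We use (\ref{natural}). Its first term equals $q\psi(a|b_q)$. The $\fsl_2$--module $\C^q\otimes\C^{q'}$ has $\min(q,q')$ irreducible summands, while $S^2\C^q$ and $\Lambda^2\C^q$ have $\lceil q/2\rceil$ and $\lfloor q/2\rfloor$. Since $a$ is traceless, the trace of $ab$ on $S^2M_q$ and $\Lambda^2M_q$ is $(\dim M_q\pm2)\tr(ab_q)$. Decomposing $\C^n\otimes(\C^n)^*$, $\Lambda^2\C^n$ or $S^2\C^n$, we find that the second term equals $-(\sum_i\min(q,\lambda_i)-2\eta\bar q)(a|b_q)$.
\end{proof}

\begin{lem}\label{numerics}
Let $\W=W^{\kappa'}(\g',f)$ with $f$ of type $[u^m,1^n]$, as above.
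\begin{enumerate}
\item If $\eta=0$, the current $j=\frac1{mu}\mathrm{Id}_{M\otimes\C^u}-\frac1n\mathrm{Id}_{\C^n}$ lies in $\cZ$, and $j_{(1)}j=0$.
\item The vectors $\omega$ and $\omega_\fb$ have the same central charge.
\end{enumerate}
\end{lem}
\begin{proof}
Put $N=mu+n$ and $\psi'=(N-2\eta\bar u)/u$.

(1) The element $j$ centralizes the semisimple algebra $\fb$, so $j\in\cZ$. With $\gamma=N/(mun)$, formula (\ref{natural}) gives $\kappa^\natural(j,j)=\psi'\gamma-mn\gamma^2=0$.

(2) Let $\chi$ be the additive function on $\fsl_2$--modules with $\chi(\C^q)=(3q^2-1)/2$. The first three terms of (\ref{cc}) add up to $\chi(\g')$. So the central charge of $\omega$ is
$$c=\chi(\g')-(N-2\eta)\dim\g'/\psi'-12\psi'(h_f|h_f).$$
We have $12\tr h_f^2=m(u^3-u)$, and the Clebsch--Gordan rule gives
\begin{gather*}
\chi(\C^N\otimes\C^N)=m^2(2u^3-u)+mn(3u^2-1)+n^2\\
=uN^2+mN(u^2-1)+(1-u)n^2,\\
\chi(S^2\C^N)-\chi(\Lambda^2\C^N)=n+m(3u^2-2\bar u).
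\end{gather*}
Substituting, we get $c=(1-u)\dim\fb$ if $\eta=0$ or $u$ is odd, and $c=\frac12(n-\eta)(n-u(n-2\eta))$ otherwise. In each case $c=(1-(n-2\eta)/\psi)\dim\fb$, which is the Sugawara central charge.
\end{proof}

\section{Complementary partitions}\label{s-dual}

In this section we prove Theorem \ref{main} (2). This case differs from the previous one in two ways: the point $x$ is a non-linear function of $y$, and the element $z$ is in general non-zero.

Put $q=u-1$, and let $(e_0,2h_0,f_0)$ be an $\fsl_2$--triple acting irreducibly on $\C^q$. It preserves a bilinear form of sign $(-1)^u$. Let $\g''$ be the Lie algebra of the dual series, with $\eta''=(-1)^u\eta$, acting on $\C^n\otimes\C^q$. It is not $\fso_2$, since $\g\ne\fso_2$. Let $\kappa''$ be its level (\ref{psi}). Put $f=1\otimes f_0$ and $\fb=\g\otimes1$, and let $y\in\g$ be of type $\lambda$. Write $\lambda$ with exactly $n$ parts, by adding or deleting zeros, and put $\nu=[u-\lambda_n,\dots,u-\lambda_1]$.

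\begin{proof}[Proof of Theorem \ref{main} (2)]
We have $\psi''=n-\psi$. By Lemma \ref{levels}, the level of $\fb$ in $W^{\kappa''}(\g'',f)$ is
$$q\psi''-nq+2\eta''\bar q=-\psi''+2\eta=\psi-n+2\eta,$$
which is the level $\kappa$ of $\g$. Lemma \ref{point} below provides a point $x$ of type $\nu$ which satisfies (a), (b) and (c). So Theorem \ref{transfer} gives a graded homomorphism
$$W^\kappa(\g,y)\longrightarrow\B_u(\g'',\nu).$$
The partitions $\nu$ and $\lambda'$ differ only in their parts equal to $0$ or $u$. By Theorem \ref{main} (1), the target is therefore isomorphic to $\B_u(\g',\lambda')$. The image $\cU$ is a non-zero quotient of $W^\kappa(\g,y)$, so it maps onto $\B_u(\g,\lambda)$. Hence
$$\dim\B_u(\g,\lambda)_\Delta\le\dim\cU_\Delta\le\dim\B_u(\g',\lambda')_\Delta\qquad\mbox{for all }\Delta.$$
The hypothesis is symmetric in the two pairs, so these are equalities. Thus $\B_u(\g,\lambda)\cong\cU=\B_u(\g',\lambda')$, and Remark \ref{graded} completes the proof.
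\end{proof}

\begin{lem}\label{point}
There is an element $x\in S_f\subset\g''$ of Jordan type $\nu$ which satisfies (a), (b) and (c).
\end{lem}
\begin{proof}
By Kostant's theorem on the principal slice of $\mathfrak{gl}_q$, there are $c_0,\dots,c_{q-1}\in\C$ such that $f_0+\sum c_ie_0^i$ has characteristic polynomial $1+t+\dots+t^q$. Taking the trace gives $qc_0=-1$. Put
$$x=1\otimes f_0+\sum_{i=0}^{q-1}c_i\,y^{i+1}\otimes e_0^i.$$
Each term is traceless, and is skew-adjoint if $\eta\ne0$. So $x\in S_f$. Also $[h,x]=-x$ and $(x|b\otimes1)=-(y|b)$ for $b\in\g$. This proves (a).

Consider the matrix $X(s)=f_0+\sum c_is^{i+1}e_0^i$ over $\C[s]$. For $s\ne0$ it is conjugate to $sX(1)$, so its characteristic polynomial is $p=(t^u-s^u)/(t-s)$. The highest weight vector of $\C^q$ is cyclic for $X(s)$ over $\C[s]$. Therefore a Jordan block of $y$ of size $\ell$ contributes to $\C^n\otimes\C^q$ the summand
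$$R=\C[s,t]/(s^\ell,p),$$
on which $x$ acts as $t$. On polynomials of degree $i$, the element $h$ acts by $\frac12(\ell+u-3)-i$.

Put $R'=\C[s,t]/(s^\ell)$ and $g=(t^\ell-s^\ell)/(t-s)$. In $R'$ the element $t-s$ is not a zero divisor. Moreover $(t-s)g=t^\ell$, and $(t-s)p=t^u$ because $\ell\le u$. So multiplication by $t-s$ embeds $R$ into $R'/(t^u)$. Both
$$\{1,s,\dots,s^{\ell-2},g\}\quad\mbox{and}\quad\{t-s,(t-s)s,\dots,(t-s)s^{\ell-2},1\}$$
are bases of $R'$ over $\C[t]$. It follows that $R$ is the direct sum of $\ell-1$ Jordan blocks of size $u$, generated by $1,\dots,s^{\ell-2}$, and one block of size $u-\ell$, generated by $g$. Hence $x$ has type $\nu$.

The eigenvalue of $h$ on $g$ is $\frac12(u-\ell-1)$. So the eigenvalues of $h$ on each block of size less than $u$ are symmetric about $0$. The graded Jordan type does not depend on the chosen decomposition. Consequently $z=h-h_x$ acts by zero on the multiplicity spaces $M_i$, $i<u$, of $x$, and $z\in\g(M_u)$. Lemmas \ref{levels} and \ref{null} now give (c).

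Finally, with $i,j$ running from $1$ to $n$,
$$\sum_{i,j}\min(u-\lambda_i,u-\lambda_j)=n^2(u-2)+\sum_{i,j}\min(\lambda_i,\lambda_j).$$
The number of odd parts of $\nu$ is $\sum\bar\lambda_i$ for even $u$, and $n-\sum\bar\lambda_i$ for odd $u$. Since $f$ has type $[q^n]$, formula (\ref{dim}) gives (b).
\end{proof}

We end with a converse at the boundary admissible levels of type $A$. By Theorem \ref{main} (1), it suffices to consider partitions with no part equal to $u$.

\begin{prop}\label{converse}
Let $\gcd(n,u)=\gcd(n',u')=1$. Let $\lambda$ and $\lambda'$ be partitions of $n$ and $n'$ with $0<\lambda_i<u$ and $0<\lambda'_i<u'$. If $\B_u(\fsl_n,\lambda)$ and $\B_{u'}(\fsl_{n'},\lambda')$ are isomorphic vertex operator algebras different from $\C$, then $u=u'$, and $\lambda'$ is either $\lambda=[\lambda_1,\dots,\lambda_r]$ or $[u-\lambda_r,\dots,u-\lambda_1]$.
\end{prop}
\begin{proof}
At these levels $\B_u(\fsl_n,\lambda)$ is the Drinfeld--Sokolov reduction of the simple affine vertex algebra (\cite{Ar}, \cite{AE}). By \cite{KW2} (see also \cite{XY2}), its character with respect to $L(0)$ and a Cartan subalgebra of $\g^\natural$ is the plethystic exponential of
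$$\frac{1}{(1-t)(1-t^u)}\sum_{j\ge0}(t^{1+j}-t^{u-j})\operatorname{ch}\g^f_{-j}.$$
Here $j\le u-2$, so the weight one space is $\g^\natural$, of rank $r-1$. After composing with an inner automorphism, an isomorphism identifies the Cartan subalgebras, and hence the two expressions above.

If $r=1$, the expression is $t^2(1-t^{n-1})(1-t^{u-n-1})/((1-t)^2(1-t^u))$. When it is non-zero, its poles determine $u$, and then it determines $\{n,u-n\}$.

If $r\ge2$, the non-zero weights which occur form a root system of type $A_{r-1}$, whose automorphisms are permutations up to sign. The coefficient of the root attached to a pair $i\ne j$ with $\lambda_i\ge\lambda_j$ is
$$t^{1+(\lambda_i-\lambda_j)/2}\,\frac{(1-t^{\lambda_j})(1-t^{u-\lambda_i})}{(1-t)^2(1-t^u)}.$$
It determines $u$, $\lambda_i-\lambda_j$ and $\{\lambda_j,u-\lambda_i\}$. Thus $u=u'$ and, after reordering, $|\lambda'_i-\lambda'_j|=|\lambda_i-\lambda_j|$ for all $i,j$. Replacing $\lambda'$ by its complement if necessary, we get $\lambda'_i=\lambda_i+c$ for a constant $c$. If $c\ne0$, comparison of the unordered pairs gives $\lambda_i'=u-\lambda_j$ for all $i\ne j$. So $\lambda'$ is the complement of $\lambda$.
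\end{proof}

\end{document}
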